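\documentclass[a4paper,10pt]{amsart}
\usepackage[top=80pt,bottom=65pt,left=70pt,right=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}

\begin{document}

\title{On the faces of Gelfand-Cetlin polytopes, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

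\begin{abstract}
An, Cho, and Kim described the faces of a Gelfand-Cetlin polytope by subgraphs of a ladder diagram, and found a partial differential equation for the exponential generating function of the $f$-vectors. We derive both theorems from one observation. The inequalities between two consecutive rows can be grouped into pairs in two ways, and the two groupings give the terminal vertices of the ladder diagrams of the two rows. A single induction then yields the faces and their dimensions, and the differential equation is a restatement of the inductive step.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a weakly decreasing sequence of real numbers, and let
$I=\{(i,j)\in\Z^2 \mid i,j\ge1,\ i+j\le n\}$.
The \emph{Gelfand-Cetlin polytope}, or \emph{GC-polytope}, $\PP_\lambda$ is the set of real arrays $u=(u_{i,j})_{(i,j)\in I}$ such that
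\begin{equation}\label{eq:GC}
u_{i,j+1}\ge u_{i,j}\ge u_{i+1,j}\qquad\text{for all }(i,j)\in I,
\end{equation}
where $u_{i,n+1-i}:=\lambda_i$. We allow $n=0$ and $n=1$, in which cases $\PP_\lambda$ is a point. The \emph{type} of $\lambda$ is the list of multiplicities of its distinct entries, starting with the largest entry.

Gusev, Kiritchenko, and Timorin \cite{GKT} found a differential equation governing the numbers of vertices of these polytopes, and asked for one governing their $f$-vectors. An, Cho, and Kim \cite{ACK} answered the question with a theorem in two parts, Theorems \ref{thm:faces} and \ref{thm:pde} below. The first part has since been applied to the automorphisms of GC-polytopes \cite{GKY} and to the fibers of Gelfand-Cetlin systems \cite{CKO}.

The purpose of this paper is to give a simpler proof of both parts. Apart from linear algebra, it uses only the description of the faces of a polytope by its defining inequalities. Section \ref{ssec:earlier} compares it with the earlier arguments.

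\subsection{Ladder diagrams}
Let $Q^+$ be the directed graph on $\Z_{\ge0}^2$ with edges $(a,b)\to(a+1,b)$ and $(a,b)\to(a,b+1)$.

\begin{definition}[\cite{BCKV,ACK}]
Let $\kk=(k_1,\dots,k_s)\in\Z_{\ge0}^s$, and put $n_i=k_1+\dots+k_i$ and $n=n_s$.
\begin{enumerate}
\item The \emph{terminal vertices} are the points of $T_\kk=\{(n_i,n-n_i)\mid 0\le i\le s\}$.
\item The \emph{ladder diagram} $\Gamma_\kk$ is the subgraph of $Q^+$ induced on the vertices that are coordinatewise at most some terminal vertex.
\item A \emph{positive path} is a directed path in $Q^+$ from the origin to a terminal vertex. Such a path lies in $\Gamma_\kk$.
\item A \emph{face} of $\Gamma_\kk$ is a union $\gamma$ of positive paths that contains $T_\kk$. It is connected, and its \emph{dimension} is
\[
\dim\gamma=\operatorname{rank}H_1(\gamma)=|E(\gamma)|-|V(\gamma)|+1 .
\]
\end{enumerate}
\end{definition}

Zero entries of $\kk$ have no effect on these notions. If $n=0$, the only face is the origin. We write $\F(\Gamma_\kk)$ for the set of faces of $\Gamma_\kk$ and $\F(\PP_\lambda)$ for the set of nonempty faces of $\PP_\lambda$, both ordered by inclusion.

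\begin{theorem}[{\cite[Theorem 1.9]{ACK}}]\label{thm:faces}
If $\lambda$ has type $\kk$, there is an order isomorphism $\phi:\F(\PP_\lambda)\to\F(\Gamma_\kk)$ with $\dim\phi(F)=\dim F$ for every $F$.
\end{theorem}

When the empty face is adjoined on both sides, $\phi$ becomes an isomorphism of lattices.

\subsection{Generating functions of $f$-polynomials}
Put
\[
\FF_\kk(t)=\sum_{\gamma\in\F(\Gamma_\kk)}t^{\dim\gamma},
\qquad
\Psi_s(x_1,\dots,x_s;t)=\sum_{\kk\in\Z_{\ge0}^s}\FF_\kk(t)\,
\frac{x_1^{k_1}\cdots x_s^{k_s}}{k_1!\cdots k_s!}.
\]
By Theorem \ref{thm:faces}, $\FF_\kk(t)$ is the $f$-polynomial of every GC-polytope of type $\kk$. For $\xx=(x_1,\dots,x_s)$ and $\yy=(y_1,\dots,y_{s-1})$, write $\xx*\yy=(x_1,y_1,x_2,\dots,y_{s-1},x_s)$.

\begin{theorem}[{\cite[Theorem 1.12]{ACK}}]\label{thm:pde}
For every $s\ge1$ we have $\bigl(\D_s\Psi_{2s-1}(\xx*\yy;t)\bigr)\big|_{\yy=0}=0$, where
\[
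\D_s=\frac{\partial^s}{\partial x_1\cdots\partial x_s}
-\prod_{i=1}^{s-1}\left(\frac{\partial}{\partial x_i}+\frac{\partial}{\partial x_{i+1}}+t\,\frac{\partial}{\partial y_i}\right).
\]
\end{theorem}

Since $\Psi_{2s-1}(\xx*0;t)=\Psi_s(\xx;t)$, setting $t=0$ recovers the equation for the numbers of vertices.

\begin{corollary}[{\cite[Theorem 1.1]{GKT}}]
The operator $\D_s|_{t=0}$ annihilates $\Psi_s(\xx;0)$.
\end{corollary}

\subsection{Earlier proofs}\label{ssec:earlier}
In \cite{ACK} the two theorems have separate proofs. For Theorem \ref{thm:faces}, the authors attach a graph to each face of $\PP_\lambda$ and exclude six local configurations. They prove surjectivity by an extremal counterexample argument, and compare dimensions through maximal chains and the formula for $\dim\PP_\lambda$. For Theorem \ref{thm:pde}, they delete the last edge of each positive path, and follow the effect on $\kk$ through two families of shift maps and a reindexing of power series.

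Other routes to the individual parts are known. Melikhova \cite{M} obtains the recurrence behind Theorem \ref{thm:pde} without ladder diagrams. She uses the projection of $\PP_\lambda$ onto a cube from \cite{GKT}, shows that faces map onto faces, and uses an adapted derived subdivision to match them with faces of the fibers over barycenters. Liu, M\'esz\'aros, and St.~Dizier \cite{LMS1,LMS2} identify $\PP_\lambda$ with a flow polytope. Together with Hille's description of the faces of flow polytopes \cite{H}, this gives a route to Theorem \ref{thm:faces}, after which the enumeration remains to be done. Faces can also be described by partitions of the entries; see \cite{DM,P}.

Our point is that the deletion of last edges and the projection onto the cube are the same decomposition (Lemma \ref{lem:row}), and that each supplies the laborious step of the other. The deleted edges show that all fibers over an open face of the cube have the same ladder diagram, so no subdivision is needed. The image in the cube names the smaller ladder diagram, so no shift maps are needed. One induction then replaces the separate arguments for well-definedness, surjectivity and dimension, with no passage to flows.

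The pieces so combined are borrowed. The graph $\gamma(u)$ and the edge deletion in Lemma \ref{lem:peel} come from \cite{ACK}. Encoding a row by a monomial comes from \cite{GKT}. The labeling of variables by midpoints and the use of rank-nullity appear in \cite{M}. The double reading of the chain \eqref{eq:chain} is a qualitative form of the conservation of flow in \cite{LMS1}. No result of these papers is assumed.

Section \ref{sec:faces} contains the induction and proves Theorem \ref{thm:faces}. Section \ref{sec:pde} reads off Theorem \ref{thm:pde}.

\section{Faces of ladder diagrams and interlacing rows}\label{sec:faces}

We extend every weakly decreasing sequence by $+\infty$ on the left and $-\infty$ on the right. The terminal vertices for the type $\kk$ of $\lambda$ are then the points of
\[
T_\lambda=\{(i,n-i)\mid 0\le i\le n,\ \lambda_i>\lambda_{i+1}\},
\]
and we write $\Gamma_\lambda$ and $\FF_\lambda$ for $\Gamma_\kk$ and $\FF_\kk$.

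For $u\in\PP_\lambda$, let $\gamma(u)\subseteq Q^+$ consist of the two paths from the origin to $(n,0)$ and $(0,n)$, together with one edge for each strict inequality in \eqref{eq:GC}:
\[
(i-1,j)\to(i,j)\ \text{ if }u_{i,j+1}>u_{i,j},
\qquad
(i,j-1)\to(i,j)\ \text{ if }u_{i,j}>u_{i+1,j}.
\]
If $u_{i,j}$ is written in the unit square with upper right corner $(i,j)$, these edges are the walls between unequal entries.

Suppose that $n\ge1$. A point of $\PP_\lambda$ is a pair $u=(\mu,u')$, where $u'\in\PP_\mu$ and the row $\mu=(u_{i,n-i})_{1\le i\le n-1}$ \emph{interlaces} $\lambda$:
\begin{equation}\label{eq:chain}
\mu_0>\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_{n-1}\ge\lambda_n>\mu_n .
\end{equation}
Here $\mu_0=+\infty$ and $\mu_n=-\infty$. The $2n$ inequalities in \eqref{eq:chain} correspond, in order, to the $2n$ edges of the zigzag
\[
(0,n)\leftarrow(0,n-1)\to(1,n-1)\leftarrow(1,n-2)\to\cdots\leftarrow(n-1,0)\to(n,0),
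\]
which we call the \emph{outer edges}; see Figure \ref{fig:zigzag}. Let $g(\mu)$ be the set of outer edges whose inequality is strict. By construction,
\begin{equation}\label{eq:split}
\gamma(u)=g(\mu)\cup\gamma(u').
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9,>=stealth]
\draw[gray] (0,2)--(0,0)--(2,0) (0,1)--(1,1)--(1,0);
\foreach \a/\b in {0/2,1/1,2/0}{
  \draw[very thick,->,shorten >=2pt] (\a,\b)--++(0,1);
  \draw[very thick,->,shorten >=2pt] (\a,\b)--++(1,0);
  \filldraw[fill=white] (\a,\b) circle (2pt);}
\foreach \a/\b in {0/3,1/2,2/1,3/0}{\fill (\a,\b) circle (2pt);}
\node at (-0.5,2.5) {$\mu_0$};
\node at (0.5,2.5) {$\lambda_1$};
\node at (0.5,1.5) {$\mu_1$};
\node at (1.5,1.5) {$\lambda_2$};
\node at (1.5,0.5) {$\mu_2$};
\node at (2.5,0.5) {$\lambda_3$};
\node at (2.5,-0.5) {$\mu_3$};
\node at (0.5,0.5) {$u_{1,1}$};
\end{tikzpicture}
\caption{The outer edges for $n=3$, with black heads and white tails.}
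\label{fig:zigzag}
\end{figure}

\begin{definition}
A \emph{cap} for $\lambda$ is a set $g$ of outer edges whose set of heads is $T_\lambda$. We let $B_g$ be the set of rows $\mu$ interlacing $\lambda$ with $g(\mu)=g$.
\end{definition}

\begin{lemma}\label{lem:row}
If $\mu$ interlaces $\lambda$, then $g(\mu)$ is a cap and its set of tails is $T_\mu$. For every cap $g$, the set $B_g$ is a nonempty product of points and open intervals, of dimension $|g|-|T_\lambda|$.
\end{lemma}

\begin{proof}
The first and last outer edges belong to every cap and to every $g(\mu)$. For $0<i<n$, the two edges entering $(i,n-i)$ correspond to $\lambda_i\ge\mu_i\ge\lambda_{i+1}$. If $\lambda_i=\lambda_{i+1}$, neither inequality is strict. Otherwise the three possibilities
\begin{equation}\label{eq:three}
\mu_i=\lambda_i,\qquad \mu_i=\lambda_{i+1},\qquad \lambda_i>\mu_i>\lambda_{i+1}
\end{equation}
give the three nonempty subsets of these two edges. So $g(\mu)$ is a cap, and every $B_g$ is a nonempty product with one open interval for each terminal vertex that $g$ enters twice.

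Now pair the inequalities the other way. For $0\le i<n$, the two edges leaving $(i,n-1-i)$ correspond to $\mu_i\ge\lambda_{i+1}\ge\mu_{i+1}$. At least one of these is strict exactly when $\mu_i>\mu_{i+1}$, that is, when $(i,n-1-i)\in T_\mu$.
\end{proof}

In particular, the ladder diagram $\Gamma_\mu$ is the same for all $\mu\in B_g$. We denote it by $\Gamma_g$. Its terminal vertices are the tails of $g$.

\begin{lemma}\label{lem:peel}
The faces of $\Gamma_\lambda$ are the graphs $g\cup\sigma$ with $g$ a cap and $\sigma$ a face of $\Gamma_g$. Each face arises once, and $\dim(g\cup\sigma)=\dim B_g+\dim\sigma$.
\end{lemma}

\begin{proof}
A positive path has exactly one outer edge, its last. In a face of $\Gamma_\lambda$ these edges form a cap $g$, and the shortened paths form a face $\sigma$ of $\Gamma_g$. Conversely, given $g$ and $\sigma$, extend each positive path of $\sigma$ by each edge of $g$ that leaves its endpoint. The union of the extended paths is $g\cup\sigma$, and it contains $T_\lambda$. Finally, passing from $\sigma$ to $g\cup\sigma$ adds $|g|$ edges and $|T_\lambda|$ vertices.
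\end{proof}

Define the \emph{cell} $C_\lambda(\gamma)=\{u\in\PP_\lambda\mid\gamma(u)=\gamma\}$. A nonempty cell is given by prescribing which inequalities in \eqref{eq:GC} are equations and which are strict. It is therefore open in the affine space defined by those equations.

\begin{lemma}\label{lem:cells}
The cell $C_\lambda(\gamma)$ is nonempty if and only if $\gamma$ is a face of $\Gamma_\lambda$, and then $\dim C_\lambda(\gamma)=\dim\gamma$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By \eqref{eq:split}, the two preceding lemmas and the induction hypothesis, every $\gamma(u)$ is a face. Conversely, for a face $\gamma=g\cup\sigma$, equation \eqref{eq:split} gives
\[
C_\lambda(\gamma)=\{(\mu,u')\mid \mu\in B_g,\ u'\in C_\mu(\sigma)\}.
\]
By induction, each $C_\mu(\sigma)$ here is nonempty of dimension $\dim\sigma$. Thus $C_\lambda(\gamma)$ is a nonempty open subset of an affine space, and it projects linearly onto $B_g$ with fibers of dimension $\dim\sigma$. By rank-nullity, its dimension is $\dim B_g+\dim\sigma=\dim\gamma$.
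\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faces}]
The nonempty faces of a polytope are the nonempty sets obtained by turning some of its defining inequalities into equations \cite[Section 8.3]{S}. Hence
\[
F_u=\{v\in\PP_\lambda\mid\gamma(v)\subseteq\gamma(u)\}
\]
is a face for each $u\in\PP_\lambda$. Every nonempty face $F$ has this form, with $u$ the average of its vertices, since an inequality is strict at this point exactly when it is strict somewhere on $F$. We have $F_u\subseteq F_v$ if and only if $\gamma(u)\subseteq\gamma(v)$. Moreover, $F_u$ contains the cell of $u$ and lies in its affine hull, so the two have the same dimension. By Lemma \ref{lem:cells}, $\phi(F_u)=\gamma(u)$ is the required isomorphism.
\end{proof}

\section{Generating functions and the differential equation}\label{sec:pde}

For $n\ge1$, let $M(\lambda)$ be the set of rows $\mu=(\mu_1,\dots,\mu_{n-1})$ with
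$\mu_i\in\{\lambda_i,\ \tfrac12(\lambda_i+\lambda_{i+1}),\ \lambda_{i+1}\}$ for all $i$, and let $m(\mu)$ be the number of indices $1\le i<n$ with $\lambda_i>\mu_i>\lambda_{i+1}$. By \eqref{eq:three}, each $B_g$ contains exactly one $\mu\in M(\lambda)$, namely its center, and $\dim B_g=m(\mu)$. So Lemma \ref{lem:peel} gives
\begin{equation}\label{eq:rec}
\FF_\lambda(t)=\sum_{\mu\in M(\lambda)}t^{m(\mu)}\,\FF_\mu(t).
\end{equation}

\begin{example}
Let $\lambda=(2,1,0)$. The weights $t^{m(\mu)}$ of the nine rows in $M(\lambda)$ add up to $(2+t)^2$. The row $(1,1)$ has weight $1$ and $\FF_\mu=1$, and the other eight have $\FF_\mu=2+t$. Hence
\[
\FF_\lambda(t)=1+\bigl((2+t)^2-1\bigr)(2+t)=7+11t+6t^2+t^3,
\]
in agreement with \cite{ACK,M}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:pde}]
Write $\Psi=\Psi_{2s-1}(\xx*\yy;t)$. Choose real numbers $a_1>\dots>a_s$, let $b_i=\frac12(a_i+a_{i+1})$, and label the derivatives by these numbers:
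\[
\partial_{a_i}=\partial/\partial x_i,\qquad \partial_{b_i}=\partial/\partial y_i .
\]
For a weakly decreasing sequence $\nu$ with entries among $a_1>b_1>\dots>b_{s-1}>a_s$, put $\partial_\nu=\prod_j\partial_{\nu_j}$. Since $\Psi$ is an exponential generating function and zero multiplicities have no effect,
\begin{equation}\label{eq:taylor}
(\partial_\nu\Psi)\big|_{\xx=\yy=0}=\FF_\nu(t).
\end{equation}

Fix $\kk\in\Z_{\ge0}^s$, put $\partial^\kk=\partial_{a_1}^{k_1}\cdots\partial_{a_s}^{k_s}$, and let $\lambda$ consist of $k_i+1$ copies of each $a_i$. Among the pairs of adjacent entries of $\lambda$, the pair $(a_i,a_i)$ occurs $k_i$ times and $(a_i,a_{i+1})$ occurs once. The entries of $\mu\in M(\lambda)$ are chosen independently, one for each adjacent pair, so
\[
\partial_\lambda=\partial^\kk\,\partial_{a_1}\cdots\partial_{a_s},
\qquad
\sum_{\mu\in M(\lambda)}t^{m(\mu)}\partial_\mu
=\partial^\kk\prod_{i=1}^{s-1}\bigl(\partial_{a_i}+\partial_{a_{i+1}}+t\,\partial_{b_i}\bigr).
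\]
The difference of these two operators is $\partial^\kk\D_s$. By \eqref{eq:taylor} and \eqref{eq:rec},
\[
(\partial^\kk\D_s\Psi)\big|_{\xx=\yy=0}
=\FF_\lambda(t)-\sum_{\mu\in M(\lambda)}t^{m(\mu)}\FF_\mu(t)=0 .
\]
Thus every Taylor coefficient of $(\D_s\Psi)|_{\yy=0}$ vanishes.
\end{proof}

\begin{remark}
The last proof applies unchanged to the ordinary generating function if each $\partial/\partial z$ is replaced by the operator $G\mapsto(G-G|_{z=0})/z$, because these operators commute and satisfy \eqref{eq:taylor}. At $t=0$ this gives the difference equation of \cite[Theorem 1.2]{GKT}.
\end{remark}

\end{document}
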